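# In Orbifolds, Sharp Concentration Makes Small Isoperimetric Regions Round

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short proof of Morgan's theorem that an isoperimetric region of small volume in a compact orbifold is a nearly round ball about a point of highest order. A single concentration inequality, taken with the sharp constant, both locates the region and identifies the group.

## 1. Introduction

In a compact smooth Riemannian manifold, least-perimeter regions of small volume are nearly round balls, by work of Kleiner (unpublished) and of Morgan and Johnson [MJ, Thm. 2.2]. Nardulli [N1], [N2] has refined this result and extended it to some noncompact manifolds.

Morgan [M, Thm. 3.4] proved the corresponding theorem for orbifolds, where the ball must sit at a point whose local group is as large as possible. His argument first finds a definite fraction of the volume in a small cube. It then uses volume-restoring deformations and a differential inequality to bound the diameters of the components, applies the methods of [MJ] to each component, and reduces to one component by second variation. More recently Antonelli, Pasqualetto, Pozzetta, and Semola [APPS, Thm. 1.3] obtained Hausdorff closeness to a ball in a much larger class of singular spaces, by the theory of synthetic Ricci curvature bounds.

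Our Theorem 3.4 is Morgan's theorem in full, with $C^\infty$ closeness and in all dimensions. Corollary 3.3 recovers his exact result for Euclidean orbifolds.

**The proof.** The idea is to keep the sharp constant in the first step. The small cube then holds almost all of the volume, and what remains is a blow-up to a single ball.

(i) Lemma 3.1 finds a cube, in some chart, containing almost as much of the lifted region as any whole chart can contain. Hence the group of the chart has highest order, and the cube is near a fixed point.

(ii) The blow-up at that point is a round ball, with no loss of volume or of perimeter.

(iii) First variation along one radial vector field gives the mean curvature.

(iv) Monotonicity then excludes stray boundary, and Allard's theorem makes the convergence smooth.

We need no volume-restoring deformations, regularity theory for invariant minimizers, comparison geometry, or second variation, and we never consider components. Beyond basic facts about perimeter, we quote the Euclidean isoperimetric theorem, Allard's monotonicity and regularity theorems, and Schauder estimates. The proof in [M] uses all of these as well.

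**Acknowledgments.** Lemma 3.1 is a sharp form of [M, Lemma 3.1]. Localizing the sharp isoperimetric inequality goes back to Bérard and Meyer [BM, App. C], and Lieb [Li] used a similar localization for eigenvalues. The closest earlier argument is that of Nardulli [N2, Sect. 2] for manifolds. He cuts the region along a grid much coarser than its own scale, shows that one piece has nearly all the volume, and then quotes Euclidean stability. Working at the region's own scale, and in the charts, lets us dispense with stability and read off the group. That orbit size governs sharp constants is familiar from Hebey and Vaugon [HV]. Lemma 2.3 is the usual Lagrange multiplier argument combined with Palais's symmetric criticality [P]. The use of monotonicity and Allard's theorem in (iv) follows [MJ], and Corollary 3.3 is deduced much as in [M].

## 2. Orbifolds and Mean Curvature

**2.1. Definitions.** An $n$-dimensional *orbifold* $O$ is a connected length space locally isometric to the quotient of a smooth Riemannian $n$-manifold by a finite group of isometries. Normal coordinates provide a *chart* $\pi: M\to O$ centered at any point $p$. Here $M$ is an open ball about $0$ in $\mathbf R^n$ with a smooth metric $g$, a finite subgroup $G$ of $\mathbf O_n$ preserves $g$, and $\pi$ identifies $M/G$ with a metric ball about $p$. Overlapping charts are locally related by smooth isometries [La, Sect. 2.1]. A function or vector field on $O$ is *smooth* if it is smooth and invariant in each chart.

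The *order* of $p$ is $|G|$. The order of any other point $\pi(q)$ is that of the stabilizer of $q$. Hence on a compact orbifold the order has a finite maximum, which we call $m$. If $G$ fixes $q$, the preimage of a small ball $B(\pi(q),r)$ is $B(q,r)$.

A *region* $R$ is a measurable set, taken modulo null sets, whose preimage in each chart has locally finite perimeter. Its volume $|R|$ and perimeter $|\partial R|$ are computed locally in charts and divided by $|G|$. We write $\partial R$ for the support of the perimeter measure. The symbols $|\partial R\cap U|$ and $\int_{\partial R}$ always refer to that measure. A region is *isoperimetric* if no region of the same volume has less perimeter.

**2.2. Euclidean facts.** Let $\omega_n$ be the volume of the unit ball in $\mathbf R^n$, and let $\beta=n\omega_n^{1/n}$. Every region $E\subset\mathbf R^n$ of finite positive volume satisfies
$$|\partial E|\ge\beta|E|^{(n-1)/n},$$
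with equality only for balls [Mag, Thm. 14.1]. A sequence of regions with locally bounded perimeters has a subsequence converging locally in volume. Under such convergence, the perimeter in any open set is lower semicontinuous [Mag, Chap. 12].

Along the flow of a smooth vector field $X$, the volume and perimeter of a region $R$ have initial derivatives
$$V'(X)=\int_R\operatorname{div}X,\qquad A'(X)=\int_{\partial R}\operatorname{div}_{\partial R}X,$$
where $\operatorname{div}_{\partial R}$ is the divergence along the approximate tangent plane [Mag, Chap. 17]. We say that a region in a manifold has *constant mean curvature $H$* if $A'(X)=HV'(X)$ for all compactly supported $X$. This presumes no regularity of the boundary.

**2.3. Lemma.** *Let $R$ be an isoperimetric region in a compact orbifold $O$, and let $Y$ be a smooth vector field on $O$ with $V'(Y)\ne0$. Then the preimage of $R$ in every chart has constant mean curvature $H=A'(Y)/V'(Y)$.*

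*Proof.* Let $X$ be a smooth field on $O$. Flow $R$ along $Y$ for time $t$ and then along $X$ for time $s$. By the area formula, the resulting volume and perimeter are smooth functions of $(s,t)$. The Lagrange multiplier rule gives $A'(X)=HV'(X)$.

Now let $X$ be any compactly supported field in a chart. Since the preimage of $R$ is invariant, averaging $X$ over the group changes neither of its first variations. The average is a smooth field on $O$, so the identity holds for $X$ too. ∎

The following is the one deep result we use.

**2.4. Theorem** (Allard [A, Sects. 5 and 8]; see [S, Sect. 17 and Thm. 24.2]). *Let $K$ be a compact subset of a smooth Riemannian $n$-manifold, $n\geq2$. There are positive constants $c,\delta,r_0$ with the following property. Let $E$ have constant mean curvature $H$, let $x\in K\cap\partial E$, and let $0<r\le r_0$ with $|H|r\le\delta$.*

(a) *(Monotonicity.) We have $|\partial E\cap B(x,r)|\ge c\,r^{n-1}$.*

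(b) *(Regularity.) Suppose that $|\partial E\cap B(x,r)|\le(1+\delta)\,\omega_{n-1}r^{n-1}$. Then in suitable normal coordinates at $x$, the set $\partial E$ coincides in $B(x,cr)$ with the graph of a function $f$ on the $(n-1)$-disc of radius $cr$, with $f(0)=0$ and $\sup|Df|+r^{1/2}[Df]_{C^{0,1/2}}\le1/c$.*

The references treat rectifiable varifolds in $\mathbf R^N$. As usual, the Riemannian statement follows by embedding a neighborhood of $K$ isometrically in $\mathbf R^N$, where $\partial E$ has generalized mean curvature at most $|H|$ plus a constant.

## 3. Small Isoperimetric Regions

Let $O$ be a compact orbifold. Fix finitely many charts $\pi_i:M_i\to O$ covering $O$, with groups $G_i$, and a subordinate smooth partition of unity $\zeta_i$. We view $\zeta_i$ as a function on $M_i$ with compact support $K_i$. The preimage in $M_i$ of a region $R$ is denoted by $R^i$, so that $|R^i|\le|G_i|\,|R|$. The letter $C$ denotes constants depending only on these choices.

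**3.1. Lemma.** *For all sufficiently small $\ell>0$ and every region $R$ of positive volume, some $M_i$ contains a coordinate cube $Q$ of side $2\ell$, meeting $K_i$, such that*
$$|R^i\cap Q|^{1/n}\ \ge\ \frac{(1-C\ell)\,\beta\,|R|}{|\partial R|+C|R|/\ell}.\tag{1}$$

*Proof.* Fix a smooth $\eta\ge0$, compactly supported in $(-1,1)^n$, whose integer translates sum to $1$. For $z\in\mathbf Z^n$ define on $M_i$
$$\varphi_{iz}(x)=\zeta_i(x)\,\eta(x/\ell-z),\qquad Q_z=\ell z+(-\ell,\ell)^n .$$
Then $\varphi_{iz}$ is supported in $Q_z$, and
$$\sum_z\varphi_{iz}=\zeta_i,\qquad \sum_z|\nabla\varphi_{iz}|\le C/\ell .$$
Let $\mu$ be the largest of the volumes $|R^i\cap Q_z|$, over all $i$ and all $Q_z$ meeting $K_i$.

On such a cube the metric is within a factor $1+C\ell$ of a constant metric. By 2.2, every region $F\subset R^i\cap Q_z$ therefore satisfies
$$|\partial F|\ge(1-C\ell)\beta|F|^{(n-1)/n}\ge(1-C\ell)\beta\mu^{-1/n}|F|.$$
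Apply this to the superlevel sets of $u=\varphi_{iz}\chi_{R^i}$ and integrate over the levels. The coarea formula and the product rule give
$$(1-C\ell)\beta\mu^{-1/n}\int_{R^i}\varphi_{iz}\ \le\ \int|Du|\ \le\ \int_{\partial R^i}\varphi_{iz}+\int_{R^i}|\nabla\varphi_{iz}| .$$
Sum over $z$, divide by $|G_i|$, and sum over $i$:
$$(1-C\ell)\beta\mu^{-1/n}|R|\le|\partial R|+C|R|/\ell .$$
This is (1) for a cube attaining $\mu$. ∎

To a volume $V$ we associate the radius $\rho$ defined by
$$\omega_n\rho^n=mV.$$

**3.2. Proposition.** *For $n\ge2$, let $R_k$ be isoperimetric regions in $O$ with volumes $V_k\to0$ and associated radii $\rho_k$. Along a subsequence there are points $p_k$ of order $m$ with the following properties. Here $E_k$ and $g_k$ denote the preimage of $R_k$ and the metric in normal coordinates at $p_k$, both magnified by $1/\rho_k$.*

(a) *The $g_k$ converge smoothly on compact sets to the Euclidean metric. The $E_k$ converge locally in volume to the unit ball, and their perimeter measures converge weakly to area on the unit sphere $\mathbf S$.*

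(b) *In every chart, the preimage of $R_k$ has constant mean curvature $H_k=(n-1+o(1))/\rho_k$.*

(c) *For each $\varepsilon>0$ and all large $k$, we have $B(p_k,(1-\varepsilon)\rho_k)\subset R_k\subset B(p_k,(1+\varepsilon)\rho_k)$.*

*Proof.* We often omit the index $k$. A metric ball of volume $V$ about a fixed point of order $m$ lifts to a geodesic ball of volume $\omega_n\rho^n$. Comparison with this ball gives
$$m|\partial R|\le(1+o(1))\,n\omega_n\rho^{n-1},\qquad\text{that is,}\qquad |\partial R|/V\le(n+o(1))/\rho.\tag{2}$$

*Step (i). The volume concentrates at a point of order $m$.* Let $0<\varepsilon\le1/(2m)$. For a constant $L$, take $\ell=L\rho$ in Lemma 3.1. By (2),
$$|R^i\cap Q|^{1/n}\ge\frac{n-o(1)}{n+C/L}\,(mV)^{1/n}.$$
So if $L$ is large enough, depending on $\varepsilon$, then for all large $k$
$$|R^i\cap Q|>(1-\varepsilon)\,mV .$$
On the other hand, $|R^i|\le|G_i|V\le mV$. Two things follow: $|G_i|=m$, and $Q$ contains more than half of $R^i$.

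Since $R^i$ is invariant, $Q$ must then meet each of its images under $G_i$. The group is orthogonal, so it moves the center of $Q$ by at most the Euclidean diameter of $Q$. The average $q$ of the orbit of that center is fixed by $G_i$, and $Q\subset B(q,CL\rho)$. Thus $\pi_i(q)$ has order $m$, and the ball of radius $CL\rho$ about it contains more than $(1-\varepsilon)V$ of the volume of $R$.

Let $q_k$ be the point obtained for $\varepsilon=1/(2m)$, and let $p_k$ be its image in $O$. The ball obtained for any smaller $\varepsilon$ meets the ball about $p_k$, since each contains more than half of $R_k$. Hence for every $\varepsilon>0$ there is an $L'$ such that for all large $k$
$$|R_k\cap B(p_k,L'\rho_k)|>(1-\varepsilon)V_k.\tag{3}$$

*Step (ii). The blow-up is a ball.* Passing to a subsequence, we may assume that the $q_k$ lie in one chart $M_i$, with group $G=G_i$, and converge to a point of $K_i$. After a linear change of coordinates, the metric at that point is Euclidean.

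For the moment, define $E_k$ and $g_k$ using the coordinates $y=(x-q_k)/\rho_k$. In these coordinates $G$ acts by fixed orthogonal maps, and $g_k$ converges smoothly on compact sets to the Euclidean metric. With respect to $g_k$, the set $E_k$ has volume at most $\omega_n$, and by (2) it has perimeter at most $n\omega_n+o(1)$.

By 2.2, a subsequence converges locally in volume to a $G$-invariant region $E$ with $|\partial E|\le n\omega_n$. By (3), $|E|=\omega_n$. So $E$ is a unit ball, and its center $a$ is fixed by $G$.

Replace $q_k$ by the fixed point $q_k+\rho_ka$, and $p_k$ by its image. Then $E$ is centered at the origin. Magnified normal coordinates at $q_k$, for suitable frames, differ from $y$ by maps converging smoothly on compact sets to the identity. We use these normal coordinates from now on, and still call them $y$.

By lower semicontinuity, the lower limit of the perimeter of $E_k$ in any bounded open set $U$ is at least $|\mathbf S\cap U|$. By (2), the total $m\rho^{1-n}|\partial R_k|$ has upper limit at most $|\mathbf S|$. These two facts prove (a). They also show that for each $\varepsilon>0$ the shell
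$$\Sigma_\varepsilon=\{x\in O:\ |d(p_k,x)-\rho_k|\le\varepsilon\rho_k\}$$
satisfies
$$|\partial R_k\setminus\Sigma_\varepsilon|=o(\rho_k^{\,n-1}).\tag{4}$$

*Step (iii). The mean curvature.* Let $Y=\psi(|y|)\,y$, where $\psi$ is a smooth cutoff equal to $1$ on $[0,2]$ and to $0$ beyond $3$. This field is invariant, so it defines a smooth field on $O$. Its covariant derivative is bounded independently of $k$ and tends uniformly to the identity on $\{|y|\le2\}$. By (a),
$$V'(Y)=(1+o(1))\,n\,\frac{\omega_n\rho^n}{m},\qquad A'(Y)=(1+o(1))\,(n-1)\,\frac{n\omega_n\rho^{n-1}}{m}.$$
Lemma 2.3 now gives (b).

*Step (iv). There is no stray boundary.* Take the constants of Theorem 2.4 for compact neighborhoods of the finitely many $K_j$. Let $0<\varepsilon<\min\{\delta/n,\,1/2\}$. Every point $x\in\partial R_k$ lifts to some $K_j$. By (b) and Theorem 2.4(a), for large $k$
$$|\partial R_k\cap B(x,\varepsilon\rho)|\ge c\,(\varepsilon\rho)^{n-1}/m .$$
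If $x\notin\Sigma_{2\varepsilon}$, this ball misses $\Sigma_\varepsilon$, which contradicts (4) for large $k$. Hence $\partial R_k\subset\Sigma_{2\varepsilon}$.

The ball inside $\Sigma_{2\varepsilon}$ is connected. So is the part of $O$ outside $\Sigma_{2\varepsilon}$, because $O$ is connected and, as $n\geq2$, so is a thin collar just outside the shell. The characteristic function of $R_k$ is therefore constant on each of these two sets. By (a), it is $1$ inside and $0$ outside. This proves (c). ∎

**3.3. Corollary.** *If the compact orbifold $O$ is Euclidean, then every isoperimetric region of sufficiently small volume is exactly a metric ball about a point of order $m$.*

*Proof.* If $n=1$, then $O$ is a circle or a segment, and the isoperimetric regions are the arcs or the intervals containing an endpoint, respectively.

If $n\ge2$, suppose that there are counterexamples $R_k$ with volumes tending to $0$. By Proposition 3.2(c), some $R_k$ lies in a flat chart centered at $p_k$, as does the competitor $B(p_k,\rho_k)$ of the same volume. So the preimage of $R_k$ has no more perimeter than a Euclidean ball of its volume, and by 2.2 it is a ball. Being invariant, this ball is centered at a fixed point of the group. Thus $R_k$ is not a counterexample. ∎

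**3.4. Theorem** (Morgan [M, Thm. 3.4]). *Let $O$ be a compact $n$-dimensional orbifold, and let $m$ be the highest order of its points. Given $\varepsilon>0$ and an integer $j\ge0$, there is a $V_0>0$ with the following property. For every isoperimetric region $R$ of volume $0<V<V_0$, there is a point $p$ of order $m$ such that*
$$B(p,(1-\varepsilon)\rho)\subset R\subset B(p,(1+\varepsilon)\rho),\qquad\text{where }\ \omega_n\rho^n=mV.$$
*Moreover, in normal coordinates in a chart centered at $p$, the preimage of $R$ is*
$$\{t\theta:\ \theta\in\mathbf S,\ 0\le t<\rho\,(1+u(\theta))\}$$
*for a smooth function $u$ on the unit sphere with $\|u\|_{C^j}<\varepsilon$.*

*Proof.* The case $n=1$ is contained in Corollary 3.3, so let $n\ge2$. It suffices to show that any sequence of isoperimetric regions with volumes tending to $0$ has a subsequence satisfying the conclusion. Take the subsequence of Proposition 3.2. The inclusions are part (c). It remains to show that $\partial E_k$ is a radial graph converging smoothly to $\mathbf S$.

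Fix $0<s\le\delta/n$ so small that a closed ball of radius $s$ centered on $\mathbf S$ meets $\mathbf S$ in area less than $(1+\delta)\omega_{n-1}s^{n-1}$. Consider arbitrary points $x_k\in\partial E_k$. By (c), a subsequence converges to a point of $\mathbf S$. By (a) and (b), Theorem 2.4(b) applies at the corresponding points of the chart, with $r=s\rho_k$, for large $k$. So in a $g_k$-ball of fixed radius about $x_k$, the set $\partial E_k$ is the graph of a function $f_k$, and the $f_k$ are bounded in $C^{1,1/2}$.

Each $f_k$ is a weak solution of the equation of constant mean curvature $\rho_kH_k$ for the metric $g_k$. These constants are bounded and the metrics converge smoothly. Interior Schauder estimates [GT, Chaps. 6 and 8] therefore bound all derivatives of $f_k$ on a smaller fixed disc. A further subsequence of the graphs converges smoothly, and by (c) the limit is a piece of $\mathbf S$.

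Since the $x_k$ were arbitrary, for large $k$ the set $\partial E_k$ is a compact smooth hypersurface, and radial projection $\partial E_k\to\mathbf S$ is a local diffeomorphism with Jacobian tending uniformly to $1$. It is thus a covering. It has one sheet, because $|\partial E_k|\to|\mathbf S|$. Hence
$$\partial E_k=\{(1+u_k(\theta))\,\theta:\ \theta\in\mathbf S\},$$
and the smooth convergence of the local graphs gives $u_k\to0$ in $C^\infty$. By (c), $E_k$ is the inside of this hypersurface. ∎

*Remark.* The proofs of Proposition 3.2 and Theorem 3.4 use minimality only through inequality (2) and Lemma 2.3. For $n\geq2$, the conclusion therefore holds eventually along any sequence of regions with volumes tending to $0$ which satisfy (2) and are stationary for perimeter at fixed volume.
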